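\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{rem}{Remark}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\title{On the existence of real supercuspidal representations of reductive $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
A connected reductive group over a non-archimedean local field always has irreducible supercuspidal complex representations, by work of Kret and of Beuzart-Plessis. We determine exactly when one of them can be realized over $\mathbb{R}$, and we show that this happens as soon as one of them is self-dual. In residual characteristic $2$ it always happens, even over $\mathbb{Q}$. In odd residual characteristic the only obstruction comes from the factors $PGL_m(D)$ with $m\geqslant 3$ odd, and it is an explicit condition on reduced norms. Nothing is assumed about the characteristic, the residue field or the ramification of the group.
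\end{abstract}

\vspace{5mm}

Throughout, $F$ is a non-archimedean local field of any characteristic, with ring of integers $\mathcal{O}$, uniformizer $\varpi$ and normalized valuation $\val$. Its residue field has $q$ elements and characteristic $p$. We consider a connected reductive $F$-group $G$ with center $Z$, its adjoint group $G_{ad}$, and the simply connected cover $G_{sc}$ of $G_{ad}$. Parabolic subgroups are always defined over $F$, and the letter $N$ stands for their unipotent radicals, which are the same for these three groups. Lie algebras are denoted by gothic letters.

Representations are smooth and complex. An irreducible representation $\pi$ of $G(F)$ is supercuspidal if its Jacquet modules along proper parabolic subgroups vanish. It is self-dual if it is isomorphic to its contragredient $\pi^\vee$. It is defined over a subfield of $\mathbb{C}$ if it comes by extension of scalars from a representation over that subfield.

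Write $G_{ad}(F)=\prod_i H_i(F_i)$, where $H_i$ is an absolutely simple adjoint group over a finite separable extension $F_i$ of $F$. Suppose that $H_i$ is of inner type $A$, so that $H_i(F_i)=GL_m(D)/F_i^\times$ for a central division $F_i$-algebra $D$ of degree $d$. Put $n=md$ and let $t$ be the largest power of $2$ dividing $n$. We call the factor $H_i$ \emph{critical} if
$$m\geqslant 3 \mbox{ is odd}\qquad\mbox{and}\qquad t \mbox{ divides } q_i-1,$$
where $q_i$ is the cardinality of the residue field of $F_i$. For such a factor, and for $g$ in $G(F)$ or $G_{ad}(F)$ with component $g_i$ in $H_i(F_i)$, we set
$$\Delta_i(g)=(-1)^{n(n-1)/2}\Nrd(g_i)\;\in\; F_i^\times/F_i^{\times t}.$$
Our main result is the following.

\begin{theo}\label{main}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $G(F)$ has a self-dual irreducible supercuspidal representation.
\item[(b)] $G(F)$ has an irreducible supercuspidal representation with trivial central character which is defined over $\mathbb{R}$.
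\item[(c)] Either $p=2$, or there is $g\in G(F)$ such that $\Delta_i(g)\neq 1$ for every critical factor $H_i$.
\end{enumerate}
If $p=2$, the representation in (b) can be chosen to be defined over $\mathbb{Q}$. If $p$ is odd, (c) holds and $G_{ad}$ is isotropic, there are infinitely many representations as in (b).
\end{theo}

\begin{rem}
Condition (c) holds when there is no critical factor. If $G$ is quasi-split or adjoint, it fails exactly when $p$ is odd and $G$ has an isotropic factor of inner type $A_{2k}$. In general it depends on the isogeny type of $G$ and on $q$. For instance, let $D$ be the quaternion division algebra over $F$. Then $GL_3(D)$ always has a self-dual supercuspidal representation, whereas $SL_3(D)$ has one if and only if $q\not\equiv 1 \pmod 4$.
\end{rem}

\begin{rem}
Existence over $\mathbb{C}$ is due to Kret \cite{K}. Beuzart-Plessis \cite{BP} reproved it in characteristic zero by lifting cusp forms from the Lie algebra. It has since been extended to coefficients of characteristic $p$ \cite{HKV} and to certain symmetric spaces \cite{Mat}. Self-dual supercuspidal representations of $GL_n$ and of division algebras were studied by Adler \cite{A} and Prasad \cite{P}. The closest work to ours is that of Adler and Mishra \cite{AM}. They settle the analogous question for finite reductive groups, with restrictions when $q\leqslant 5$, and they obtain (a) for a large class of $p$-adic groups. To our knowledge, neither a necessary and sufficient condition valid for all $G$ nor the equivalence of (a) and (b) was known.

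We borrow several ideas. The passage from the Lie algebra to the group is a variant of \cite{BP} which avoids the exponential map. Theorem \ref{existence}(i) below is the construction of simple supercuspidal representations of Gross and Reeder \cite{GR} (see also \cite{RY}), carried out for an arbitrary group. Counting invariant forms by means of symmetric double cosets goes back to Frame and Mackey \cite{Mac}, and the induction on the highest root follows Kostant's cascade.
\end{rem}

We will deduce Theorem \ref{main} from an existence theorem and a non-existence theorem. Let $K$ be an open subgroup of $G(F)$ which contains $Z(F)$ and is compact modulo $Z(F)$, and let $\chi$ be a smooth character of $K/Z(F)$. We call $(K,\chi)$ a \emph{cuspidal pair} if $\chi$ is non-trivial on $K\cap N(F)$ for every proper parabolic subgroup of $G$. We write $V(\chi)$ for the representation of $G(F)$ compactly induced from $\chi$. It is spanned by the translates of a vector $e$ on which $K$ acts by $\chi$.

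For a cuspidal pair, every translate of $e$ vanishes in every proper Jacquet module. Since $V(\chi)$ is finitely generated and $Z(F)$ acts trivially on it, we get from \cite[IV.1 and VI.2]{Re}:

\begin{quote}
(1) If $(K,\chi)$ is a cuspidal pair, $V(\chi)$ is a finite direct sum of irreducible supercuspidal representations.
\end{quote}

\begin{theo}\label{existence}
\begin{enumerate}
\item[(i)] For every $G$, there is a cuspidal pair $(K,\chi)$ such that $\chi^p=1$ and $V(\chi)$ is irreducible. In particular, $G(F)$ has an irreducible supercuspidal representation defined over $\mathbb{Q}(\mu_p)$.
\item[(ii)] Assume that $p$ is odd and that (c) holds. There are a cuspidal pair $(K,\chi)$, with $\chi$ of odd order, and an element $s\in G(F)$ normalizing $K$, such that $s^2\in K$ and $\chi\circ\Ad(s)=\chi^{-1}$. If $G_{ad}$ is isotropic, we may require that $V(\chi)$ contain no member of a given finite set of irreducible representations.
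\end{enumerate}
\end{theo}

\begin{theo}\label{obstruction}
Assume that $p$ is odd. Let $D$ be a central division $F$-algebra of degree $d$, let $m\geqslant 3$ be odd, and assume that the largest power $t$ of $2$ dividing $n=md$ divides $q-1$. Let $\pi$ be an irreducible supercuspidal representation of $SL_m(D)$, and let $g\in GL_m(D)$ satisfy $\pi\circ\Ad(g)\simeq\pi^\vee$. Then $(-1)^{n(n-1)/2}\Nrd(g)\notin F^{\times t}$.
\end{theo}

We also need the following facts, which hold in any characteristic (\cite{Si}, \cite{He}).

\begin{quote}
(2) The restriction to $G_{sc}(F)$ of an irreducible representation of $G(F)$ is a finite direct sum of irreducible representations, which are conjugate under $G(F)$. They are supercuspidal if and only if the original representation is. Every irreducible representation of $SL_m(D)$ occurs in an irreducible representation of $GL_m(D)$.
\end{quote}

\textit{Proof that Theorems \ref{existence} and \ref{obstruction} imply Theorem \ref{main}.} A representation $\pi$ as in (b) is unitary, so that $\pi^\vee\simeq\overline{\pi}\simeq\pi$. Thus (b) implies (a). When $p=2$ everything follows from Theorem \ref{existence}(i), so we assume that $p$ is odd.

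Let $\pi$ be as in (a), and let $\pi'=\bigotimes_i\pi_i$ be an irreducible constituent of its restriction to $G_{sc}(F)=\prod_i H_{i,sc}(F_i)$. Then $\pi'^\vee$ is also a constituent. By (2) there is $g\in G(F)$ such that $\pi_i\circ\Ad(g_i)\simeq\pi_i^\vee$ for all $i$. Theorem \ref{obstruction} gives (c).

Now assume (c), and take $(K,\chi)$ and $s$ as in Theorem \ref{existence}(ii). Let $\mathcal{B}$ be the space of $G(F)$-invariant bilinear forms on $V(\chi)$, which is finite dimensional by (1). Let $\tau$ be the involution of $\mathcal{B}$ exchanging the two variables. Write $m_\pi$ for the multiplicity of $\pi$ in $V(\chi)$. For $\pi$ self-dual, put $\epsilon(\pi)=1$ or $-1$ according as its invariant form is symmetric or alternating. Then
$$(3)\qquad \tr\tau=\sum_{\pi\simeq\pi^\vee}\epsilon(\pi)\,m_\pi.$$
We compute this trace in a second way. By Frobenius reciprocity, sending $b$ to the function $g\mapsto b(e,ge)$ identifies $\mathcal{B}$ with the space of functions $\varphi$ on $G(F)$ such that
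$$\varphi(kgk')=\chi(k)^{-1}\chi(k')\varphi(g),\qquad k,k'\in K.$$
The involution $\tau$ becomes $\varphi(g)\mapsto\varphi(g^{-1})$. This space is a direct sum of lines, one for each double coset of $K$ supporting a nonzero $\varphi$, and $\tau$ permutes these lines. Each line is spanned by a function whose nonzero values lie in $\chi(K)$. If $\tau$ preserves a line, its eigenvalue there lies in both $\chi(K)$ and $\{\pm1\}$, and so equals $1$. Hence $\tr\tau$ is the number of lines preserved by $\tau$.

This number is positive. Indeed, the double coset $sK$ is stable under inversion and supports the function $sk\mapsto\chi(k)$. By (3), some constituent $\pi$ of $V(\chi)$ has a nonzero invariant symmetric form. Comparing this form with the invariant inner product, we get an antilinear endomorphism of $\pi$ whose square is a positive scalar. After rescaling it is a real structure on $\pi$, which proves (b). The last assertion of Theorem \ref{existence}(ii) gives infinitely many such $\pi$. $\blacksquare$

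\vspace{3mm}

\textit{Proof of Theorem \ref{existence}(i).} We use standard Bruhat--Tits theory \cite{T2}. Let $S$ be a maximal split torus of $G$ and let $\mathcal{N}$ be the group of $F$-points of its normalizer. Let $C$ be an alcove in the apartment of $S$ in the reduced building, and let $I$ be the pro-$p$ radical of the Iwahori subgroup of $C$. Then $G(F)=I\mathcal{N}I$, and every parabolic subgroup is $I$-conjugate to one containing $S$.

To a half-apartment $\alpha$ is attached its fixer $U_\alpha$ in the corresponding root group. Call $\alpha$ positive if it contains $C$, and simple if moreover its wall is a wall of $C$. For $\alpha$ simple, let $I_\alpha$ be the pro-$p$ radical of the parahoric subgroup of the corresponding face of $C$. Then $I/I_\alpha$ is a non-trivial finite $p$-group onto which $U_\alpha$ surjects. The group $I_\alpha$ contains $I\cap\mathcal{N}$, and it contains $U_{\alpha'}$ for every positive $\alpha'\neq\alpha$.

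For each simple $\alpha$ choose a non-trivial homomorphism $I/I_\alpha\to\mu_p$, and let $\chi$ be the product of these characters of $I$. We have:

\begin{quote}
(4) $\chi$ is trivial on $I\cap\mathcal{N}$. For $\alpha$ positive, $\chi$ is non-trivial on $U_\alpha$ if and only if $\alpha$ is simple.
\end{quote}

Let $\mathcal{N}_\chi$ be the group of elements of $\mathcal{N}$ preserving $C$ and $\chi$, and put $K=\mathcal{N}_\chi I$. By (4), $\chi$ extends to a character of $K$ which is trivial on $\mathcal{N}_\chi$, hence on $Z(F)$. We denote it again by $\chi$.

A proper parabolic subgroup containing $S$ is attached to a non-central cocharacter $\lambda$ of $S$. Since $C$ is bounded, the root underlying some simple $\alpha$ is positive on $\lambda$. Therefore:

\begin{quote}
(5) The unipotent radical of a proper parabolic subgroup contains an $I$-conjugate of $U_\alpha$ for some simple $\alpha$.
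\end{quote}

So $(K,\chi)$ is a cuspidal pair. By (1), $V(\chi)$ will be irreducible if every $w\in\mathcal{N}$ intertwining $\chi|_I$ lies in $\mathcal{N}_\chi$. This is clear if $wC=C$. Assume that $wC\neq C$, and work in an irreducible factor of the apartment in which these two alcoves differ. There $C$ is a simplex. Let $x$ and $\rho$ be the center and the radius of its inscribed sphere.

The signed distances to the walls of $C$ have a constant linear combination with positive coefficients, and $x$ is the only point where they all equal $\rho$. As $wx\neq x$, one of them exceeds $\rho$ at $wx$. The corresponding simple $\alpha$ contains $wC$. Its wall is not a wall of $wC$, because those are at distance $\rho$ from $wx$. Thus $w^{-1}\alpha$ is positive and not simple. By (4), the characters $\chi$ and $\chi\circ\Ad(w^{-1})$ differ on $U_\alpha\subseteq I\cap wIw^{-1}$, so $w$ does not intertwine $\chi|_I$. $\blacksquare$

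\vspace{3mm}

From now on $p$ is odd. Theorem \ref{existence}(ii) will come from a statement about Lie algebras. Let $H$ be an adjoint group over $F$. We call $X\in\mathfrak{h}_{sc}(F)$ \emph{anisotropic} if it is semisimple and does not lie in the Lie algebra of any proper parabolic subgroup of $H_{sc}$. We call $h\in H(F)$ \emph{reversing} if
$$\Ad(uh^k)X=-X$$
for some anisotropic $X$, some $u\in H_{sc}(F)$ and some odd integer $k$. The image of $H_{sc}(F)$ is normal in $H(F)$, so $k$ may then be replaced by any odd multiple, keeping the same $X$.

\begin{lem}\label{lemma}
Let $H$ be absolutely simple and adjoint, and let $h\in H(F)$. If $H$ is critical, assume that $\Delta(h)\neq 1$. Then $h$ is reversing.
\end{lem}

\textit{Proof that Lemma \ref{lemma} implies Theorem \ref{existence}(ii).} We first prove the following.

\begin{quote}
(6) There are $g\in G(F)$ and a linear form $\xi$ on $\mathfrak{g}_{ad}(F)$ such that $\xi\circ\Ad(g)=-\xi$, and such that $\xi$ is nonzero on $\mathfrak{n}(F)$ for every proper parabolic subgroup.
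\end{quote}

Start from $g$ as in (c). Replace it by an odd power and multiply it by an element of $G_{sc}(F)$. By the lemma, we can arrange in this way that each $g_i$ sends some anisotropic $X_i$ to $-X_i$.

Consider the invariant form on a Chevalley algebra, normalized on the long roots. It gives a pairing over $\mathbb{Z}$ between the simply connected and the adjoint Lie algebras, with
$$(X_\alpha,X_{-\alpha})=c_\alpha,\qquad (\alpha^\vee,\lambda)=c_\alpha\langle\alpha,\lambda\rangle .$$
Here $c_\alpha\in\{1,2,3\}$ is the ratio of the squared lengths of a long root and of $\alpha$. This pairing is invariant under all automorphisms, so it descends to $\mathfrak{h}_{i,sc}\times\mathfrak{h}_i$. Unless $H_i$ is of type $G_2$ and $F$ has characteristic $3$, it is perfect, and the orthogonal of each $\mathfrak{n}$ is the corresponding parabolic subalgebra. In that case we put $\xi_i=(X_i,\cdot)$.

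In the remaining case $H_i$ is split and simply connected. Let $\alpha_1,\alpha_2$ be its simple roots and $\beta$ its highest root. Define $\xi_i$ to be $1$ on $X_{\alpha_1}$, $X_{\alpha_2}$ and $\varpi_iX_{-\beta}$, where $\varpi_i$ is a uniformizer of $F_i$, and to be $0$ on the rest of a Chevalley basis. On the Lie lattice of the standard pro-$p$ Iwahori subgroup, $\xi_i$ is integral, and its reduction modulo $\varpi_i$ is invariant under that subgroup. By (5), $\xi_i$ is nonzero on every $\mathfrak{n}$. As $\beta$ has odd height, the torus element on which $\alpha_1=\alpha_2=-1$ sends $\xi_i$ to $-\xi_i$. Since $H_i=H_{i,sc}$, we may assume that $g_i$ is this element. In all cases, $\xi=\sum_i\mathrm{Tr}_{F_i/F}\circ\xi_i$ satisfies (6).

The proper parabolic subgroups form a compact family. Hence:

\begin{quote}
(7) There is a bounded subset of $\mathfrak{g}_{ad}(F)$ which contains, for every proper parabolic subgroup, an element $X_N\in\mathfrak{n}(F)$ with $\xi(X_N)=1$.
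\end{quote}

We will use the Cartan decomposition $G_{ad}(F)=\Omega A^+\Omega$. Here $\Omega$ is compact, and $A^+$ is the set of points $a$ of a maximal split torus such that $|\alpha(a)|\geqslant1$ for all positive roots $\alpha$. It shows that the group of $h\in G_{ad}(F)$ with $\xi\circ\Ad(h)=\pm\xi$ is compact. Indeed, suppose that a sequence of such elements $h=\omega a\omega'$ tends to infinity. Along a subsequence, $|\alpha(a)|\to\infty$ for some simple root $\alpha$. Let $N_\alpha$ be the unipotent radical of the corresponding maximal parabolic subgroup, and let $N=\omega N_\alpha\omega^{-1}$. Then $\Ad(h^{-1})X_N\to0$, although $\xi$ takes the values $\pm1$ on these vectors. This is impossible.

The group $G(F)/Z(F)$ is closed in $G_{ad}(F)$. So $g$ generates topologically a compact subgroup of it, and this subgroup has an open pro-$p$ subgroup. Let $s\in G(F)/Z(F)$ be the $2$-primary component of $g$. Its order is a finite power of $2$, and $\xi\circ\Ad(s)=-\xi$.

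Choose a closed embedding $G_{ad}\subseteq GL(W)$, and let $\mathfrak{A}\subseteq\End(W)$ be the ring of endomorphisms of an $s$-stable lattice. Extend $\xi$ linearly to $\End(W)$. Averaging over the powers of $s$ with signs, and then scaling, we may assume that $\xi\circ\Ad(s)=-\xi$ on $\End(W)$ and that $\xi(\mathfrak{A})\subseteq\mathcal{O}$. Let $\psi$ be a non-trivial character of $F$ which is trivial on $\mathcal{O}$. For $\nu\geqslant1$, put
$$J_\nu=G_{ad}(F)\cap(1+\varpi^\nu\mathfrak{A}),\qquad \chi_\nu(h)=\psi\big(\varpi^{-2\nu}\xi(h-1)\big).$$
Then $\chi_\nu$ is a character of the pro-$p$ group $J_\nu$, and $s$ carries it to its inverse. Extend it to $J_\nu\rtimes\langle s^2\rangle$ by $\chi_\nu(s^2)=1$, and pull it back to the inverse image $K_\nu$ of this group in $G(F)$. Its order is a power of $p$. We claim:

\begin{quote}
(8) For $\nu$ large, $\chi_\nu$ is non-trivial on $J_\nu\cap N(F)$ for all proper parabolic subgroups.
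\end{quote}

For small $X\in\mathfrak{n}(F)$, the manifold $N(F)$ contains a point $1+X+Y$ with $Y=O(|X|^2)$. This holds uniformly in $N$, because the groups $N$ are the conjugates of finitely many of them by elements of a compact set. Fix $x\in F$ with $\psi(x)\neq1$ and take $X=\varpi^{2\nu}xX_N$. By (7), for $\nu$ large and all $N$ we have $X\in\varpi^\nu\mathfrak{A}$ and $Y\in\varpi^{2\nu}\mathfrak{A}$. Then $\chi_\nu(1+X+Y)=\psi(x)$, which proves (8). So for $\nu$ large, the pair $(K_\nu,\chi_\nu)$ and any lift of $s$ to $G(F)$ have the required properties.

Finally, assume that $G_{ad}$ is isotropic. Let $\pi$ be an irreducible representation of $G(F)/Z(F)$, with a nonzero vector $v$ fixed by the inverse image of some $J_\mu$. Let $N_0$ be the unipotent radical of the standard minimal parabolic subgroup. The maps $\Ad(a^{-1})$, $a\in A^+$, are equicontinuous on $N_0(F)$. So for $\nu$ large and every $h=\omega a\omega'$, we have
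$$J_\nu\cap\omega N_0(F)\omega^{-1}\subseteq hJ_\mu h^{-1}.$$
By (8), every translate of $v$ then has zero component of type $\chi_\nu$. These translates span $\pi$, so $\pi$ does not occur in $V(\chi_\nu)$. $\blacksquare$

\vspace{3mm}

\textit{Proof of Lemma \ref{lemma}.} We argue by induction on $\dim H$, for all fields $F$ at once. If $H$ is anisotropic we take $X=0$. Otherwise there are three cases.

\textit{First case: $H(F)=B^\times/F^\times$, where $B=M_m(D)$ and $m\geqslant2$.} If $n$ is odd, then $H$ is critical and $\Delta(h)=1$, which is excluded. So $n$ is even. Lift $h$ to $B^\times$ and put $a=(-1)^{n/2}\Nrd(h)$. We claim:

\begin{quote}
(9) There are a separable extension $E/F$ of degree $n/2$, an odd integer $k$ and an element $b\in E^\times$, which is not a square if $m$ is odd, such that $N_{E/F}(b)\in a^kF^{\times n}$.
\end{quote}

It is enough to prove (9) with $t$ in place of $n$, since we can then pass to the unramified extension of $E$ of odd degree $n/t$. In doing so we may replace $a$ by an odd power and multiply it by a $t$-th power. Let $F_f$ denote the unramified extension of $F$ of degree $f$.

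If $t$ does not divide $\val(a)$, we may assume that $\val(a)=f$ divides $t/2$. Then $a$ is the norm of a uniformizer $\varpi'$ of $F_f$. Put $e=t/(2f)$, let $b$ be a root of $Y^e+(-1)^e\varpi'$, and let $E=F_f(b)$. Then $b$ is a uniformizer of $E$ of norm $a$, as required.

Otherwise we may assume that $a$ is a unit. If $m$ is even we take $E=F_{t/2}$, from which all units are norms. Let $m$ be odd. The group $\mathcal{O}^\times/\mathcal{O}^{\times t}$ is cyclic of order $\gcd(t,q-1)$, and it is generated by any non-square unit $u$. So we may assume that $a=u^e$ with $e$ dividing $\gcd(t,q-1)$. The equality $e=t$ would mean that $H$ is critical and $\Delta(h)=1$. Hence $e$ divides $t/2$. Put $f=t/(2e)$, let $E$ be a totally ramified extension of $F_f$ of degree $e$, and choose $b\in F_f$ with $N_{F_f/F}(b)=u$. The residue of $b$ is not a square, and $N_{E/F}(b)=a$. This proves (9).

The group $E^\times/E^{\times2}$ has order $4$, so there is a non-square $\delta\in E^\times$ with Hilbert symbol $(\delta,b)_E=(-1)^m$. Multiplying $\delta$ by a square, we may assume that $E=F[\delta]$. Embed $E$ in $B$. Its centralizer is a quaternion algebra over $E$, with invariant
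$$(10)\qquad \frac n2\inv(B)=\frac m2\quad\mbox{in }\mathbb{Q}/\mathbb{Z}.$$
It is therefore generated over $E$ by elements $X$ and $s$ with $X^2=\delta$, $s^2=b$ and $sX=-Xs$. The element $X$ has reduced trace zero and generates a separable field of degree $n$ over $F$. So it is anisotropic. Moreover $\Nrd(s)=N_{E/F}(-b)\in\Nrd(h)^kF^{\times n}$, that is, $s\in F^\times SL_m(D)h^k$. Thus $h$ is reversing.

\textit{Second case: $H_{sc}$ is the isometry group of a hermitian plane over the quaternion division algebra $D$.} Choose anticommuting generators $i,j$ of $D$ with $E=F[i]$ unramified. All such planes are isometric, so we may use the form $\langle1,\varpi\rangle$ on the right vector space $D^2$. Let $X=\mathrm{diag}(i,i)$. By the Skolem--Noether theorem, an $X$-stable line contains a vector $v\neq0$ with $Xv=vi$, that is, with $v\in E^2$. The hermitian $E$-plane $\langle1,\varpi\rangle$ is anisotropic. Hence $X$ stabilizes no isotropic line, and so $X$ is anisotropic.

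The similitudes of this $E$-plane commute with $X$, and every element of $F^\times$ is the multiplier of one of them. The similitude $\mathrm{diag}(j,j)$ sends $X$ to $-X$. So there are similitudes of every multiplier sending $X$ to $-X$, and $h$ is reversing. For later use, note that $X$ is conjugate over $\overline{F}$ to a nonzero multiple of $\mathrm{diag}(1,1,-1,-1)\in\mathfrak{sp}_4$, which is the derivative of the relative coroot.

\textit{Third case: all other isotropic groups.} Let $S$ be a maximal split torus of $H_{sc}$, let $\Phi$ be the relative root system, and let $\beta$ be its highest root. We take two facts from the classification over local fields (\cite{T1}, \cite[\S4]{T2}). First, $\Phi$ is not of type $A$, since the groups for which it is are those of the first two cases. Second, the root space of $\beta$ has dimension one, unless $H_{sc}$ is the isometry group of a hermitian space over the quaternion division algebra. In that event the root groups of $\pm\beta$ generate the group of the second case.

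Let $L$ be the connected centralizer of $\beta^\vee(-1)$ in $H_{sc}$. We have $\mathfrak{h}_{sc}=\mathfrak{l}\oplus\mathfrak{r}$, where the weights of $\beta^\vee$ are $0,\pm2$ on $\mathfrak{l}$ and $\pm1$ on $\mathfrak{r}$. The relative root system of $L$ is $\{\pm\beta\}\cup\beta^\perp$, where $\beta^\perp$ is as follows:
$$\begin{array}{c|ccccccccc}
\Phi&B_r&C_r&BC_r&D_r&E_6&E_7&E_8&F_4&G_2\\ \hline
\beta^\perp&A_1B_{r-2}&C_{r-1}&BC_{r-1}&A_1D_{r-2}&A_5&D_6&E_7&C_3&A_1
\end{array}$$
It has the same rank as $\Phi$, and it has no component of type $A_{2k}$. Let $L_0,L_1,\dots$ be the $F$-simple factors of $L_{sc}$, where $L_0$ has roots $\pm\beta$. None of them is critical, because a critical factor has relative type $A_{m-1}$ with $m\geqslant3$ odd.

By the Bruhat decomposition, after multiplying $h$ by an element of $H_{sc}(F)$ we may assume that $h$ centralizes $S$. It then acts on each $L_j$ through an element of $L_{j,ad}(F)$. By induction there are an odd $k$, elements $u_j\in L_j(F)$ and anisotropic elements $X_j\in\mathfrak{l}_j(F)$ such that $\Ad(u_jh^k)X_j=-X_j$.

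The group $L_0$ is either $SL_2$ or the group of the second case. So we may assume that $X_0$ is conjugate under $L_0(\overline{F})$ to a nonzero multiple of $d\beta^\vee(1)$, and then $\ad(X_0)$ is invertible on $\mathfrak{r}$. For $c\in F^\times$, let $X$ be the image of $cX_0+\sum_{j\geqslant1}X_j$ in $\mathfrak{l}(F)$. The determinant of $\ad(X)$ on $\mathfrak{r}$ is a polynomial in $c$ with nonzero leading coefficient, and we choose $c$ so that it does not vanish. The element $X$ is semisimple, and $(\prod_ju_j)h^k$ sends it to $-X$. It remains to see that $X$ is anisotropic.

Let $P$ be a parabolic subgroup of $H_{sc}$ with $X\in\mathfrak{p}$. Over $\overline{F}$, the element $X$ is tangent to a maximal torus $T$ of $P$ \cite[11.8]{Bo}. The centralizer of $X$ in $\mathfrak{h}_{sc}$ lies in $\mathfrak{l}$, so its connected centralizer in $H_{sc}$ lies in $L$ \cite[9.1]{Bo}. Hence $T\subseteq L$, and $P\cap L$ is a parabolic subgroup of $L$ whose Lie algebra contains $X$. It is defined over $F$, being the connected centralizer of $\beta^\vee(-1)$ in $P$. Since all the $X_j$ are anisotropic, $P$ contains $L$. Then $P$ is attached to a cocharacter of $S$ which is non-negative on all the roots of $L$. These roots form a system of full rank, so the cocharacter is trivial and $P=H_{sc}$. $\blacksquare$

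\vspace{3mm}

We turn to Theorem \ref{obstruction}. Put $B=M_m(D)$, and let $\psi$ now be a character of $F$ which is trivial on $\varpi\mathcal{O}$ but not on $\mathcal{O}$. For a hereditary order $\mathfrak{a}$ of $B$ we write $\mathfrak{P}$ for its radical. We need only the following part of the theory of types \cite{SS}.

\begin{theo}[S\'echerre--Stevens]\label{types}
Let $\Pi$ be an irreducible supercuspidal representation of $B^\times$. One of the following holds.
\begin{enumerate}
\item[(i)] For a maximal order $\mathfrak{a}$, the vectors of $\Pi$ fixed by $1+\mathfrak{P}$ form a nonzero cuspidal representation of $\mathfrak{a}^\times/(1+\mathfrak{P})=GL_m(k_D)$, where $k_D$ is the residue field of $D$.
\item[(ii)] There are a hereditary order $\mathfrak{a}$, an integer $r\geqslant1$ and an element $\gamma$ normalizing $\mathfrak{a}$, such that $F[\gamma]$ is a field, $\gamma\mathfrak{a}=\mathfrak{P}^{-r}$, and $\Pi$ contains the character $1+x\mapsto\psi(\Trd(\gamma x))$ of $1+\mathfrak{P}^r$.
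\end{enumerate}
\end{theo}

\textit{Proof of Theorem \ref{obstruction}.} Suppose on the contrary that $(-1)^{n(n-1)/2}\Nrd(g)\in F^{\times t}$. Let $\Gamma$ be the group of elements of $B^\times$ whose reduced norm lies in $F^{\times t}$. It is open and normal, its index is a power of $2$, and it contains $SL_m(D)$ and all pro-$p$ subgroups of $B^\times$. We have
$$(11)\qquad (-1)^{n(n-1)/2}\Nrd(s)\in F^{\times t}\quad\mbox{for all } s\in g\Gamma.$$
By (2), $\pi$ occurs in an irreducible supercuspidal representation $\Pi$ of $B^\times$, hence in an irreducible $\Gamma$-subrepresentation $\Pi_1$ of $\Pi$. The space of $SL_m(D)$-homomorphisms from $\Pi_1\circ\Ad(g)$ to $\Pi_1^\vee$ is nonzero and finite dimensional, and the abelian group $\Gamma/SL_m(D)$ acts smoothly on it. An eigenvector gives an isomorphism
$$\Pi_1\circ\Ad(g)\simeq\Pi_1^\vee\otimes(\eta\circ\Nrd)$$
for some character $\eta$ of $F^\times$. Twisting $\Pi$ by a character multiplies $\eta$ by the square of that character. Since $p$ is odd, we may assume that $\eta$ is trivial on $1+\varpi\mathcal{O}$. Then $\eta\circ\Nrd$ is trivial on pro-$p$ subgroups.

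Two irreducible representations of compact open subgroups of $\Gamma$ which occur in the same irreducible representation of $\Gamma$ are intertwined by an element of $\Gamma$. Hence:

\begin{quote}
(12) Let $\sigma$ be an irreducible representation of a compact open subgroup $K$ of $\Gamma$, occurring in $\Pi_1$. There is $s\in g\Gamma$ such that $\sigma\circ\Ad(s)$ and $\sigma^\vee\otimes(\eta\circ\Nrd)$ have a common constituent on $K\cap s^{-1}Ks$.
\end{quote}

The irreducible $\Gamma$-constituents of $\Pi$ are conjugate under $B^\times$. So, after conjugating the data of Theorem \ref{types}, we may assume that $\Pi_1$ contains a nonzero vector of the kind described there.

Suppose that we are in case (i). Apply (12) to $K=\Gamma\cap\mathfrak{a}^\times$ and to an irreducible $K$-subrepresentation $\sigma$ of $\Pi_1^{1+\mathfrak{P}}$. If $s$ did not normalize $\mathfrak{a}$, the group $\mathfrak{a}^\times\cap s^{-1}(1+\mathfrak{P})s$ would map onto the unipotent radical of a proper parabolic subgroup of $GL_m(k_D)$, by the theory of elementary divisors. This group acts trivially in $\sigma\circ\Ad(s)$, while by cuspidality it fixes no nonzero vector of $\sigma^\vee$. So $s$ normalizes $\mathfrak{a}$.

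Identify $\mathfrak{a}$ with $M_m(\mathcal{O}_D)$ and write $s\in\varpi_D^j\mathfrak{a}^\times$, where $\varpi_D$ is a uniformizer of $D$. Then $\val(\Nrd s)=mj$, so $t$ divides $j$ by (11). As $d/t$ is odd, an odd power of $s$ acts on $GL_m(k_D)$ by an inner automorphism.

Let $\overline{\sigma}$ be an irreducible cuspidal representation of $GL_m(k_D)$ containing $\sigma$. The representations $\overline{\sigma}\circ\Ad(s)$ and $\overline{\sigma}^\vee$ have a common constituent on $SL_m(k_D)$, so they are twists of each other by a character. Passing to the odd power of $s$ above, we see that $\overline{\sigma}$ is a twist of $\overline{\sigma}^\vee$. Put $Q=|k_D|$. In Green's parametrization \cite{Gr}, $\overline{\sigma}$ corresponds to a character $\theta$ of $\mathbb{F}_{Q^m}^\times$ with $m$ distinct conjugates, and we get
$$\theta^{Q^i}=\theta^{-1}\zeta\qquad\mbox{for some } i \mbox{ and some character }\zeta\mbox{ with }\zeta^Q=\zeta.$$
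Then $\theta^{Q^{2i}}=\theta$, so $m$ divides $2i$, hence $i$. Thus $\theta^2=\zeta$ and $\theta^{2(Q-1)}=1$. As $Q$ is odd, this gives $\theta^{Q^2}=\theta$, contradicting $m\geqslant3$.

Suppose now that we are in case (ii). Apply (12) to the character given there. The annihilator of $\mathfrak{P}^r$ for $\psi\circ\Trd$ is $\mathfrak{P}^{1-r}$. So we obtain $s\in g\Gamma$ and elements $\gamma',\gamma''$ of $\gamma+\mathfrak{P}^{1-r}=\gamma(1+\mathfrak{P})$ such that
$$s^{-1}\gamma's=-\gamma''.$$
The normalizer of $\mathfrak{a}$ is profinite modulo $\varpi^{\mathbb{Z}}$. In this profinite group, consider the $2$-primary components of $\gamma$, $\gamma'$ and $\gamma''$. They are congruent modulo the normal pro-$p$ subgroup $1+\mathfrak{P}$, so they are conjugate under it by Sylow's theorem. Let $y\in F[\gamma]^\times$ represent the first of them. The $2$-primary component of $-\gamma''$ is the opposite of that of $\gamma''$. Therefore, after multiplying $s$ on both sides by elements of $1+\mathfrak{P}\subseteq\Gamma$, we have $s^{-1}ys\in-y\varpi^{\mathbb{Z}}$. Comparing reduced norms, we get
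$$s^{-1}ys=-y.$$
In particular the field $F[y]$ is quadratic over $E=F[y^2]$, and $n$ is even. The extension $F[y]/F$ is separable, because $y^{2^l}\in F$ for $l$ large. The centralizer $B'$ of $E$ in $B$ is a central simple $E$-algebra of even degree $2k=n/[E:F]$, and it contains $y$ and $s$. We claim:

\begin{quote}
(13) The element $c=(-1)^k\Nrd_{B'/E}(s)$ is not a square in $E$.
\end{quote}

When $s$ varies among the invertible elements of $B'$ which anticommute with $y$, the square class of $c$ is locally constant. The regular semisimple elements are dense among them, as one sees over $\overline{F}$, where they are block antidiagonal matrices. So in proving (13) we may assume that $s$ is regular semisimple in $B'$. Then $A=E[s^2]$ is an \'etale $E$-algebra of degree $k$, its centralizer in $B'$ is the quaternion $A$-algebra generated by $y$ and $s$, and $c=N_{A/E}(s^2)$. Over each factor $A_j$ of $A$, this quaternion algebra is Brauer equivalent to $B'\otimes_EA_j$. The sum of its invariants is therefore $k\inv(B')=\frac n2\inv(B)$, which is $\frac12$ by (10). The projection formula for the Hilbert symbol gives
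$$(y^2,c)_E=\prod_j(y^2,s^2)_{A_j}=-1,$$
and this proves (13).

On the other hand, $N_{E/F}(c)=(-1)^{n/2}\Nrd(s)$ is a $t$-th power by (11). Let $e$ and $f$ be the ramification index and the residual degree of $E/F$, and let $e_2$ and $f_2$ be the largest powers of $2$ dividing them. Then $2e_2f_2$ divides $t$. Also $t$ divides $f\val_E(c)$, so that $\val_E(c)=jt/f_2$ for an integer $j$. Put
$$c'=c^{\,e/e_2}\,\varpi^{-jt/(e_2f_2)}.$$
This is a unit of $E$ in the same square class as $c$, and its norm is again a $t$-th power. Let $u\in\mathbb{F}_q^\times$ be the norm of the residue of $c'$. By (13), $u$ is not a square. So it generates $\mathbb{F}_q^\times/\mathbb{F}_q^{\times t}$, a group of order $t$ because $t$ divides $q-1$. But $u^e$, the residue of $N_{E/F}(c')$, is a $t$-th power. Hence $t$ divides $e$, which contradicts the fact that $2e_2$ divides $t$. $\blacksquare$

\begin{thebibliography}{HKV}

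\bibitem[A]{A} J. D. Adler, \textit{Self-contragredient supercuspidal representations of $GL_n$}, Proc. Amer. Math. Soc. 125 (1997).

\bibitem[AM]{AM} J. D. Adler, M. Mishra, \textit{Self-dual cuspidal representations}, Represent. Theory 24 (2020).

\bibitem[BP]{BP} R. Beuzart-Plessis, \textit{A short proof of the existence of supercuspidal representations for all reductive $p$-adic groups}, Pacific J. Math. 282 (2016).

\bibitem[Bo]{Bo} A. Borel, \textit{Linear algebraic groups}, second edition, Springer, 1991.

\bibitem[Gr]{Gr} J. A. Green, \textit{The characters of the finite general linear groups}, Trans. Amer. Math. Soc. 80 (1955).

\bibitem[GR]{GR} B. H. Gross, M. Reeder, \textit{Arithmetic invariants of discrete Langlands parameters}, Duke Math. J. 154 (2010).

\bibitem[He]{He} G. Henniart, \textit{Repr\'esentations des groupes r\'eductifs $p$-adiques et de leurs sous-groupes distingu\'es cocompacts}, J. Algebra 236 (2001).

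\bibitem[HKV]{HKV} F. Herzig, K. Kozio\l, M.-F. Vign\'eras, \textit{On the existence of admissible supersingular representations of $p$-adic reductive groups}, Forum Math. Sigma 8 (2020).

\bibitem[K]{K} A. Kret, \textit{Existence of cuspidal representations of $p$-adic reductive groups}, arXiv:1205.2771.

\bibitem[Mac]{Mac} G. W. Mackey, \textit{Symmetric and anti symmetric Kronecker squares and intertwining numbers of induced representations of finite groups}, Amer. J. Math. 75 (1953).

\bibitem[Mat]{Mat} N. Matringe, \textit{On relative cuspidality}, arXiv:2506.08393.

\bibitem[P]{P} D. Prasad, \textit{Some remarks on representations of a division algebra and of the Galois group of a local field}, J. Number Theory 74 (1999).

\bibitem[RY]{RY} M. Reeder, J.-K. Yu, \textit{Epipelagic representations and invariant theory}, J. Amer. Math. Soc. 27 (2014).

\bibitem[Re]{Re} D. Renard, \textit{Repr\'esentations des groupes r\'eductifs $p$-adiques}, Cours Sp\'ecialis\'es 17, Soc. Math. France, 2010.

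\bibitem[SS]{SS} V. S\'echerre, S. Stevens, \textit{Repr\'esentations lisses de $GL_m(D)$, IV: repr\'esentations supercuspidales}, J. Inst. Math. Jussieu 7 (2008).

\bibitem[Si]{Si} A. J. Silberger, \textit{Isogeny restrictions of irreducible admissible representations are finite direct sums of irreducible admissible representations}, Proc. Amer. Math. Soc. 73 (1979).

\bibitem[T1]{T1} J. Tits, \textit{Classification of algebraic semisimple groups}, Proc. Sympos. Pure Math. 9, Amer. Math. Soc., 1966.

\bibitem[T2]{T2} J. Tits, \textit{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, part 1, Amer. Math. Soc., 1979.

\end{thebibliography}

\end{document}
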